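\documentclass{elsart}
\usepackage{latexsym}
\usepackage{amssymb}

\def\F{\mathbb F}
\def\Tr{\mathrm{Tr}}
\def\wt{\mathrm{wt}}

\begin{document}

\begin{frontmatter}
\title{Kloosterman sums modulo 3 and the output dimension of Dillon's bent monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Work of Muratovi\'c-Ribi\'c, Pasalic, and Bajri\'c and of Lapierre and Lison\v ek shows that a Dillon monomial from $\F_{2^{2m}}$ to $\F_{2^k}$ is not bent if $k=m$, if $k=m/2$, or if $k=m/3$ and $m>3$ is odd. We determine all the output dimensions $k$ which occur: they are 1, 2, and 4. The same holds for hyperbent monomials with an arbitrary exponent, and in odd characteristic a bent Dillon monomial has $k=1$. The main step is to show that for $s\ge3$ no multiplicative coset of $\F_{2^s}^*$ consists of Kloosterman zeros. For this we express the Kloosterman sum $K(ab^3)$ modulo 3 by means of a quadratic form.
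\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $p$ be a prime, let $q=p^m$ with $m>2$, and let $k$ be a divisor of $2m$. A \emph{Dillon monomial} is a function from $\F_{q^2}$ to $\F_{p^k}$ of the form
\begin{equation}\label{e:dillon}
	f(x)=\Tr^{2m}_k(ax^{r(q-1)}),\qquad a\in\F_{q^2}^*,\quad r\ge1.
\end{equation}
For $p=2$ and $k=1$ these functions give one of the oldest classes of bent functions~\cite{Dillon, Leander}, and they are the basic examples of the hyperbent functions of Youssef and Gong~\cite{Yo-Go, Ca-Ga, Ch-Go}. Odd $p$ was treated by Helleseth and Kholosha~\cite{He-Kh}. In all these cases bentness depends on whether $a^{q+1}$ is a Kloosterman zero.

It has been an open problem for which $k$ the function~(\ref{e:dillon}) can be bent. For $p=2$ this amounts to asking for which subfields $\F_{2^s}$ of $\F_q$ a whole coset of $\F_{2^s}^*$ can consist of Kloosterman zeros~\cite{La-Li16}. Muratovi\'c-Ribi\'c, Pasalic, and Bajri\'c~\cite{mpb} excluded $k=m$. Lapierre and Lison\v ek~\cite{La-Li16, La-Li21} excluded $k=m/2$, and also $k=m/3$ for odd $m>3$. For $k=m/3$ and $m$ even they obtained a condition on the coefficient, and examples with $m=6$. G\"olo\u glu, K\"olsch, Kyureghyan, and Perrin~\cite{gkkp} proved that, for $m\ge5$, an $\F_2$-subspace of Kloosterman zeros has dimension less than $m/2$. These results all concern output dimensions proportional to $m$. As far as we know, no bound on $k$ independent of $m$ was available.

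We prove that if~(\ref{e:dillon}) is bent, then either $p=2$ and $k\in\{1,2,4\}$, or $p=3$ and $k=1$. All four pairs $(p,k)$ occur. The bound in~\cite{gkkp} rests on a congruence modulo 16, whereas we use congruences modulo 3, in the form given by Moisio~\cite{Moisio09}. For $m$ even we show that a coset of Kloosterman zeros forces a binary quadratic form to take the value 1 on a proportion at least $1-2^{-s}$ of a vector space. This is impossible for $s\ge3$. For $s=2$ we get a restriction on $m$, but we do not determine all the $m$ for which such a coset exists.

Section 2 contains the definitions and the results which we quote. In Section 3 we recall how points of order three on an elliptic curve determine $K(a)$ modulo 3, and in Section 4 we obtain the quadratic form from the equation $ax^4+x=b$. In Section 5 the number of Kloosterman zeros in a coset is bounded (Theorem~\ref{t:coset}). Section 6 gives the consequences for Dillon monomials (Theorem~\ref{t:main1}) and for hyperbent monomials (Theorem~\ref{t:main2}).

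\section{Preliminaries}
Throughout, $q=p^m$ and $m>2$. If $k$ divides $n$, then $\Tr^n_k$ is the trace from $\F_{p^n}$ onto $\F_{p^k}$, and $\Tr$ stands for $\Tr^m_1$. Put $\xi=e^{2\pi i/p}$ and $\chi(x)=\xi^{\Tr(x)}$ for $x\in\F_q$. The Kloosterman sum of $a\in\F_q^*$ is
\[
	K(a)=\sum_{x\in\F_q^*}\chi(x+ax^{-1}).
\]
It is a real number, $K(a^p)=K(a)$, and $|K(a)|\le2\sqrt q$ by Weil's bound. We call $a\in\F_q^*$ a \emph{Kloosterman zero} if $K(a)=-1$. (The name comes from the convention of adding a term 1 for $x=0$.)

A function $g:\F_{q^2}\to\F_p$ is \emph{bent} if its Walsh transform
\[
	W_g(w)=\sum_{x\in\F_{q^2}}\xi^{g(x)+\Tr^{2m}_1(wx)}
\]
has absolute value $q$ for every $w\in\F_{q^2}$. A function $f:\F_{q^2}\to\F_{p^k}$ is \emph{bent} if all its components $\Tr^k_1(\lambda f)$, $\lambda\in\F_{p^k}^*$, are bent. For $p=2$, it is \emph{hyperbent} if $f(x^j)$ is bent for every positive integer $j$ prime to $q^2-1$.

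The existence of Kloosterman zeros was settled by Lachaud and Wolfmann, by Katz and Livn\'e, and by Kononen, Rinta-aho, and V\"a\"an\"anen:

\begin{prop}[\cite{La-Wo, Ka-Li, krv}]\label{p:zeros}
The field $\F_q$ contains a Kloosterman zero if and only if $p=2$ or $p=3$.
\end{prop}

The next congruence, due to Helleseth and Zinoviev, is needed only in Example~\ref{ex:six}.

\begin{prop}[\cite{He-Zi}]\label{p:mod8}
Let $p=2$ and $a\in\F_q^*$. If $\Tr(a)=0$, then $K(a)\equiv-1\pmod8$.
\end{prop}

We also use two standard facts on Boolean functions. The first is the minimum distance of the second order Reed--Muller code, and the second is Rothaus's bound. Here the degree of a function on an $\F_2$-space is its degree as a reduced polynomial in the coordinates.

\begin{prop}[\cite{Ma-Sl, Rothaus}]\label{p:boolean}
Let $V$ be a finite vector space over $\F_2$ and let $g:V\to\F_2$.
\begin{enumerate}
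	\item If $g$ has degree at most 2 and is not identically zero, then $g(x)=1$ for at least $\frac14|V|$ elements $x$.
	\item If $V=\F_{2^{2m}}$ and $g$ is bent, then $g$ has degree at most $m$.
\end{enumerate}
\end{prop}

\section{Kloosterman sums and points of order three}

In this section and the next, $p=2$. The following congruences are due to Moisio; for $m$ odd see also~\cite{chz07, Ga-Li2}.

\begin{prop}[\cite{Moisio09}]\label{p:mod3}
Let $a\in\F_q^*$.
\begin{enumerate}
\item If $a=c^4+c^3$ with $c\in\F_q$, then
\[
K(a)\equiv\left\{
\begin{array}{ll}
	\chi(c)\pmod3 &\quad \textrm{if $m$ is even,}\\
	0\pmod3 &\quad \textrm{if $m$ is odd.}
\end{array} \right.
\]
\item If $m$ is even and there is no such $c$, then $K(a)\equiv0\pmod3$.
\end{enumerate}
\end{prop}

Moisio obtains (1) from an elliptic curve whose number of points is divisible by three. We include a version of this argument, because Lemma~\ref{l:four} needs slightly more from it. It uses the curve of~\cite{La-Wo} and its division polynomial, as in~\cite{Lisonek}.

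\begin{pf}
Let $E$ be the elliptic curve $y^2+xy=x^3+a$ over $\F_q$. It has one point at infinity and one point with $x=0$, the latter of order two. For $x\ne0$ the substitution $y=xz$ gives $z^2+z=x+ax^{-2}$. Therefore
\[
	|E(\F_q)|=2+\sum_{x\in\F_q^*}\Big(1+\chi(x^2+ax^{-2})\Big)=q+1+K(a).
\]
Consequently the Frobenius endomorphism $\phi$ has characteristic polynomial $X^2+K(a)X+q$. We let it act on the 3-torsion group $E[3]\cong\F_3^2$.

If $P=(x,y)$ with $x\ne0$, then $2P$ has $x$-coordinate $x^2+ax^{-2}$. Hence $P$ has order three if and only if $x^4+x^3=a$. The four roots of this equation thus correspond to the four lines of $E[3]$, and a line is stable under $\phi$ exactly when its root lies in $\F_q$.

Let $c\in\F_q$ be a root. The two points above $c$ are $(c,cz)$ with $z^2+z=c^2$. They are fixed by $\phi$ if $\Tr(c)=0$ and interchanged otherwise. So $\chi(c)$ is an eigenvalue of $\phi$ on $E[3]$, and the other eigenvalue is $q\chi(c)$. It follows that
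\[
	-K(a)\equiv(q+1)\chi(c)\pmod3,
\]
and this is (1).

If $m$ is even and no root lies in $\F_q$, then $X^2+K(a)X+1$ has no root in $\F_3$. This forces $K(a)\equiv0\pmod3$.\qed
\end{pf}

\begin{lem}\label{l:four}
Let $m$ be even and let $a$ be a Kloosterman zero. If $c^4+c^3=a$ has four solutions in $\F_q$, then $m\equiv4\pmod6$.
\end{lem}

\begin{pf}
All four lines of $E[3]$ are stable under $\phi$, so $\phi$ acts on $E[3]$ as a scalar. This scalar is $\chi(c)$ for any solution $c$, and $\chi(c)=-1$ by Proposition~\ref{p:mod3}. Hence $\phi+1$ vanishes on $E[3]$, and 9 divides
\[
	\deg(\phi+1)=q+1-K(a)=2^m+2.
\]
Since 2 has order 6 modulo 9 and $2^4\equiv-2\pmod9$, we get $m\equiv4\pmod6$.\qed
\end{pf}

\section{The equation $ax^4+x=b$}

As observed in~\cite{Moisio09}, inverting the unknown turns $c^4+c^3=a$ into an affine equation over $\F_2$. We apply this to the element $ab^3$, and scale the unknown so that the linear part does not depend on $b$. For $a\in\F_q^*$ put
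\[
	L_a(x)=ax^4+x.
\]
This is an $\F_2$-linear map of $\F_q$ into itself.

\begin{lem}\label{l:subst}
Let $a,b\in\F_q^*$. The map $x\mapsto c=b/x$ is a bijection from the solutions of $L_a(x)=b$ in $\F_q$ onto the solutions of $c^4+c^3=ab^3$ in $\F_q$. Corresponding solutions satisfy $c=ax^3+1$.
\end{lem}

\begin{pf}
Zero solves neither equation. Put $c=b/x$ in $c^4+c^3=ab^3$ and multiply by $x^4/b^3$ to get the equivalent equation $b+x=ax^4$. Division by $x$ gives $c=ax^3+1$.\qed
\end{pf}

\begin{cor}\label{c:form}
Let $a,b\in\F_q^*$.
\begin{enumerate}
\item If $m$ is odd and $b\in L_a(\F_q)$, then $K(ab^3)\equiv0\pmod3$.
\item If $m$ is even, then
\[
K(ab^3)\equiv\left\{
\begin{array}{ll}
	\chi(ax^3)\pmod3 &\quad \textrm{if $b=L_a(x)$ with $x\in\F_q$,}\\
	0\pmod3 &\quad \textrm{if $b\not\in L_a(\F_q)$.}
\end{array} \right.
\]
\end{enumerate}
\end{cor}

\begin{pf}
Apply Proposition~\ref{p:mod3} to $ab^3$ and use Lemma~\ref{l:subst}. For $m$ even we have $\Tr(1)=0$, and so $\chi(c)=\chi(ax^3)$.\qed
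\end{pf}

\begin{rem}
Closely related congruences, between Kloosterman sums and cubic exponential sums, were obtained by Charpin, Helleseth, and Zinoviev~\cite{chz07, chz09}.
\end{rem}

Since $L_a$ is linear and $\Tr(ax^3)$ is a quadratic form, we can now let $b$ run through a subspace.

\begin{thm}\label{t:subspace}
Let $a\in\F_q^*$ and let $B$ be an $\F_2$-subspace of $\F_q$. The number $Z(a,B)$ of non-zero $b\in B$ such that $ab^3$ is a Kloosterman zero satisfies
\[
Z(a,B)\le\left\{
\begin{array}{ll}
	\frac12|B| &\quad \textrm{if $m$ is odd,}\\
	\frac34|B| &\quad \textrm{if $m$ is even.}
\end{array} \right.
\]
\end{thm}

\begin{pf}
Suppose first that $m$ is odd. Then $x^3=a^{-1}$ has exactly one solution in $\F_q$. So the kernel of $L_a$ has two elements and its image is a hyperplane. At least half of the elements of $B$ lie in this hyperplane, and by Corollary~\ref{c:form}(1) none of them is counted by $Z(a,B)$.

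Suppose next that $m$ is even. Let $\kappa$ be the number of elements in the kernel of $L_a$, and let
\[
	V=\{x\in\F_q\mid L_a(x)\in B\}.
\]
This is a subspace with $|V|\le\kappa|B|$. Let $b$ be counted by $Z(a,B)$. Then $K(ab^3)\equiv-1\pmod3$. By Corollary~\ref{c:form}(2), $b$ lies in the image of $L_a$, and each of its $\kappa$ preimages $x$ satisfies $\Tr(ax^3)=1$. Hence
\[
	\kappa Z(a,B)\le\#\{x\in V\mid\Tr(ax^3)=1\}.
\]

The map $(x,y)\mapsto\Tr(ax^2y)$ is $\F_2$-bilinear, so the function $1+\Tr(ax^3)$ has degree at most 2 on $V$. It takes the value 1 at $x=0$. By Proposition~\ref{p:boolean}(1), $\Tr(ax^3)=0$ for at least $\frac14|V|$ elements of $V$. We conclude that
\[
	\textstyle\kappa Z(a,B)\le\frac34|V|\le\frac34\kappa|B|,
\]
as required.\qed
\end{pf}

\section{Kloosterman zeros in a coset of a subfield}

By Proposition~\ref{p:zeros} only the characteristics 2 and 3 have to be considered.

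\subsection{Case $p=2$}

\begin{thm}\label{t:coset}
Let $s$ be a positive divisor of $m$ and let $a\in\F_q^*$. The number $N$ of Kloosterman zeros in $a\F_{2^s}^*$ satisfies
\[
N\le\left\{
\begin{array}{ll}
	2^{s-1} &\quad \textrm{if $m$ is odd,}\\
	3\cdot2^{s-2} &\quad \textrm{if $m$ is even.}
\end{array} \right.
\]
If every element of $a\F_{2^s}^*$ is a Kloosterman zero, then either $s=1$, or $s=2$ and $m\equiv0,4\pmod6$.
\end{thm}

\begin{pf}
Count the pairs $(\mu,b)\in\F_{2^s}^*\times\F_{2^s}^*$ for which $a\mu b^3$ is a Kloosterman zero. For each $b$ there are $N$ choices of $\mu$, and therefore
\[
	(2^s-1)N=\sum_{\mu\in\F_{2^s}^*}Z(a\mu,\F_{2^s}).
\]
The bounds for $N$ now follow from Theorem~\ref{t:subspace}.

Assume that $N=2^s-1$. Then $2^s-1\le3\cdot2^{s-2}$, that is, $s\le2$. If $s=2$ then $m$ is even, and it remains to exclude $m\equiv2\pmod6$.

In that case $q-1\equiv3\pmod9$, so a generator of $\F_4^*$ is not a cube in $\F_q$. Hence $a\F_4^*$ contains a cube $b^3$. As $b^3$ is a Kloosterman zero, Corollary~\ref{c:form}(2) shows that $L_1(x)=b$ is solvable. It has four solutions, since the kernel of $L_1$ is $\F_4$. By Lemma~\ref{l:subst} the equation $c^4+c^3=b^3$ has four solutions as well. Lemma~\ref{l:four} now gives $m\equiv4\pmod6$, a contradiction.\qed
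\end{pf}

The case $s=2$ does occur for $m=6$, see~\cite{La-Li21}. This can be checked by hand.

\begin{exmp}\label{ex:six}
Let $m=6$ and let $\zeta\in\F_{64}$ have order 9. Its minimal polynomial is $X^6+X^3+1$, so $\zeta$ and its conjugates have trace 0. Put $x=1+\zeta+\zeta^5$. Then $x^2=1+\zeta+\zeta^2$, and
\[
	L_{\zeta}(x)=1+\zeta^3=\zeta^6,\qquad \zeta x^3=\zeta^6+\zeta^8.
\]
Here $(\zeta^6)^3=1$, $\Tr(\zeta^6)=1$, and $\Tr(\zeta^8)=0$. Corollary~\ref{c:form} gives $K(\zeta)\equiv-1\pmod3$, and Proposition~\ref{p:mod8} gives $K(\zeta)\equiv-1\pmod8$. Since $|K(\zeta)|\le16$, we have $K(\zeta)=-1$. Hence all six conjugates of $\zeta$ are Kloosterman zeros. They form the two cosets
\[
	\zeta\F_4^*=\{\zeta,\zeta^4,\zeta^7\},\qquad\zeta^2\F_4^*=\{\zeta^2,\zeta^5,\zeta^8\}.
\]
\end{exmp}

\begin{rem}
Both the value $-1$ and the multiplicative structure matter in Theorem~\ref{t:coset}. Let $s\ge2$, let $\gamma$ generate $\F_{2^s}^*$, and let $a^{2^s-1}=\gamma$. Then $a^{2^s}=\gamma a$, so $a\F_{2^s}^*$ is the set of conjugates of $a$ over $\F_{2^s}$. Thus $K$ is constant on this coset in the field of degree $m=s(2^s-1)$. Moreover, the computations in~\cite{gkkp} give $\F_2$-subspaces of dimension 3 (for $m=7$) and 4 (for $m=15$) whose non-zero elements are all Kloosterman zeros.
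\end{rem}

\subsection{Case $p=3$}

Here it is enough to know the parity of $K(a)$, for which see also~\cite{Ga-Li3}.

\begin{lem}\label{l:parity}
If $a$ is a Kloosterman zero, then $a$ is a square in $\F_q$ and its square roots have non-zero trace.
\end{lem}

\begin{pf}
The elements $x$ and $a/x$ contribute equal terms to $K(a)$. Hence
\[
	K(a)=2\alpha+\sum_{x\in\F_q,\ x^2=a}\chi(2x)
\]
for some algebraic integer $\alpha$. The last sum is 0 if $a$ is not a square, and it is 2 if $a=b^2$ with $\Tr(b)=0$. In both cases $K(a)/2$ is an algebraic integer, and so $K(a)\ne-1$.\qed
\end{pf}

\begin{thm}\label{t:ternary}
Let $s$ be a positive divisor of $m$ and let $a\in\F_q^*$.
\begin{enumerate}
	\item If $s\ge2$, then $a\lambda^2$ is not a Kloosterman zero for some $\lambda\in\F_{3^s}^*$.
	\item If $m/s$ is odd, then $a\lambda$ is not a Kloosterman zero for some $\lambda\in\F_{3^s}^*$.
\end{enumerate}
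\end{thm}

\begin{pf}
If $a$ is not a square, take $\lambda=1$. So let $a=b^2$. In (1) the linear form $\lambda\mapsto\Tr(b\lambda)$ on $\F_{3^s}$ vanishes at some $\lambda\ne0$. In (2) take a non-square $\lambda$ of $\F_{3^s}$, which remains a non-square in $\F_q$. In each case Lemma~\ref{l:parity} applies.\qed
\end{pf}

\section{The output dimension of bent monomials}

\subsection{Dillon monomials}

We start from the known criterion for $k=1$~\cite{Dillon, Leander, Ch-Go, He-Kh}. It is often stated with $\gcd(r,q+1)=1$ as a hypothesis, so we give a proof which covers every $r$.

\begin{lem}\label{l:criterion}
Let $a\in\F_{q^2}^*$ and $r\ge1$. The function $g(x)=\Tr^{2m}_1(ax^{r(q-1)})$ is bent if and only if $\gcd(r,q+1)=1$ and $a^{q+1}$ is a Kloosterman zero.
\end{lem}

\begin{pf}
Let $\psi(x)=\chi(x+x^q)$ for $x\in\F_{q^2}$, let $U$ be the subgroup of order $q+1$ in $\F_{q^2}^*$, and put
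\[
	S=\sum_{u\in U}\psi(au^r),\qquad e=\gcd(r,q+1).
\]
The map $x\mapsto x^{q-1}$ identifies the cosets of $\F_q^*$ in $\F_{q^2}^*$ with $U$, and $g$ is constant on each coset. If $w\ne0$, the sum of $\psi(wx)$ over a coset is $q-1$ for the unique coset on which $\Tr^{2m}_m(wx)=0$, and it is $-1$ for the others. Therefore
\[
W_g(w)=\left\{
\begin{array}{ll}
	1+(q-1)S &\quad \textrm{if $w=0$,}\\
	1-S+q\psi(au_w^r) &\quad \textrm{if $w\ne0$,}
\end{array} \right.
\]
for some $u_w\in U$. In particular $g$ is bent if $S=1$.

Put $n=a^{q+1}$ and let $t\in\F_q$. The polynomial $X^2-tX+n$ has two roots in $\F_q$, a double root, or no root in $\F_q$, and in each case
\[
	\#\{x\in\F_q^*\mid x+nx^{-1}=t\}+\#\{z\in aU\mid z+z^q=t\}=2.
\]
Multiplying by $\chi(t)$ and summing over $t$, we get $\sum_{u\in U}\psi(au)=-K(n)$. Thus $S=-K(n)$ if $e=1$, and the conditions of the lemma are sufficient.

Conversely, assume that $g$ is bent. Then every conjugate of the cyclotomic integer $W_g(0)$ has absolute value $q$. So every conjugate of $S$ has absolute value at most $(q+1)/(q-1)<2$, and $S\ne0$. As $u\mapsto u^r$ is $e$-to-one on $U$, the number $S/e$ is a non-zero algebraic integer. Its conjugates cannot all have absolute value less than 1, and hence $e=1$. Now $S=-K(n)$ is real, so $1+(q-1)S=\pm q$. Since $(q+1)/(q-1)$ is not an integer, it follows that $S=1$.\qed
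\end{pf}

\begin{thm}\label{t:main1}
Let $k$ be a positive divisor of $2m$, let $a\in\F_{q^2}^*$, and let $r\ge1$. The function $f(x)=\Tr^{2m}_k(ax^{r(q-1)})$ is bent if and only if $\gcd(r,q+1)=1$ and we are in one of the following cases:
\begin{enumerate}
	\item $p\in\{2,3\}$, $k=1$, and $a^{q+1}$ is a Kloosterman zero;
	\item $p=2$, $k=2$, $m$ is odd, and $a^{q+1}$ is a Kloosterman zero;
	\item $p=2$, the three elements of $a^{q+1}\F_4^*$ are Kloosterman zeros, and either $k=2$ and $m\equiv0,4\pmod6$, or $k=4$ and $m\equiv6,10\pmod{12}$.
\end{enumerate}
The pairs $(p,k)$ for which a bent Dillon monomial exists for some $m>2$ are exactly $(2,1)$, $(2,2)$, $(2,4)$, and $(3,1)$.
\end{thm}

\begin{pf}
The components of $f$ are the functions $\Tr^{2m}_1(\lambda ax^{r(q-1)})$ with $\lambda\in\F_{p^k}^*$. By Lemma~\ref{l:criterion}, $f$ is bent if and only if $\gcd(r,q+1)=1$ and $a^{q+1}H$ consists of Kloosterman zeros, where
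\[
	H=\{\lambda^{q+1}\mid\lambda\in\F_{p^k}^*\}.
\]
By Proposition~\ref{p:zeros} this requires $p\le3$.

Put $s=\gcd(k,m)$. If $k$ divides $m$, then $k=s$ and $H$ is the group of squares of $\F_{p^s}^*$. Otherwise $k=2s$ and $m/s$ is odd. Then $\lambda^{q+1}=\lambda^{p^s+1}$ is the norm of $\lambda$ to $\F_{p^s}$, and $H=\F_{p^s}^*$.

Let $p=3$. Theorem~\ref{t:ternary}(2) excludes $k=2s$, and Theorem~\ref{t:ternary}(1) excludes $k=s\ge2$. What remains is $k=1$ and $H=\{1\}$, which is case (1).

Let $p=2$. Then $H=\F_{2^s}^*$ whether $k=s$ or $k=2s$. By Theorem~\ref{t:coset} we must have $s=1$, or $s=2$ and $m\equiv0,4\pmod6$. The condition $s=1$ means that $k=1$, or that $k=2$ and $m$ is odd. This gives cases (1) and (2). The condition $s=2$ means that $k=2$ and $m$ is even, or that $k=4$ and $m\equiv2\pmod4$. This gives case (3).

The norm $a\mapsto a^{q+1}$ maps $\F_{q^2}^*$ onto $\F_q^*$. Hence, by Proposition~\ref{p:zeros}, case (1) occurs for every $m$ and case (2) for every odd $m$. Finally, let $m=6$ and take $\zeta$ as in Example~\ref{ex:six}. Then $\zeta^{q+1}=\zeta^2$, and so $\Tr^{12}_4(\zeta x^{63})$ is bent.\qed
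\end{pf}

\begin{rem}
For $p=2$, Theorem~\ref{t:main1} decides whether a bent Dillon monomial exists for every pair $(m,k)$ other than those listed in case (3). We do not know exactly which $m\equiv0,4\pmod6$ admit a coset of $\F_4^*$ consisting of Kloosterman zeros, nor whether there are infinitely many such $m$.
\end{rem}

\subsection{Hyperbent monomials}

Let $p=2$. We now allow an arbitrary exponent. The reduction to Dillon exponents uses the argument by which Carlet and Gaborit~\cite{Ca-Ga} found the degree of hyperbent functions, together with the congruence for $W_g(0)$ used by Leander~\cite{Leander}.

\begin{thm}\label{t:main2}
Let $k$ be a positive divisor of $2m$, let $a\in\F_{q^2}^*$, and let $d\ge1$. The function $f(x)=\Tr^{2m}_k(ax^d)$ is hyperbent if and only if $d=r(q-1)$ for some $r$ and the conditions of Theorem~\ref{t:main1} hold. In particular, the output dimensions of hyperbent monomials are exactly 1, 2, and 4.
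\end{thm}

\begin{pf}
The conditions of Theorem~\ref{t:main1} are unchanged when $r$ is multiplied by an integer prime to $q^2-1$. So they imply that $f$ is hyperbent.

Conversely, let $f$ be hyperbent. Then so is its component $g(x)=\Tr^{2m}_1(ax^d)$. Put $e=\gcd(d,q^2-1)$. The map $x\mapsto x^d$ is $e$-to-one on $\F_{q^2}^*$, and therefore
\[
	\pm q=W_g(0)\equiv1\pmod e.
\]
It follows that $e\le q+1$.

There is an integer $j$ prime to $q^2-1$ such that $dj\equiv e\pmod{q^2-1}$. Using the residues of $j$ and $-j$ in the definition of hyperbentness, we see that
\[
	\Tr^{2m}_1(ax^e)\qquad\textrm{and}\qquad\Tr^{2m}_1(ax^{q^2-1-e})
\]
are bent. In particular neither is identically zero. The degree of a non-zero function $\Tr^{2m}_1(ax^i)$ with $0<i<q^2-1$ is the number $\wt(i)$ of ones in the binary expansion of $i$. So the two degrees are $\wt(e)$ and $2m-\wt(e)$, and Proposition~\ref{p:boolean}(2) gives $\wt(e)=m$.

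Since $m>2$, the only positive integer $e\le2^m+1$ with $\wt(e)=m$ is $2^m-1$. Hence $q-1$ divides $d$, and Theorem~\ref{t:main1} applies to $f$.\qed
\end{pf}

\begin{thebibliography}{99}

\bibitem{Ca-Ga} C. Carlet, P. Gaborit, Hyper-bent functions and cyclic codes, J. Combin. Theory Ser. A 113 (2006) 466--482.

\bibitem{Ch-Go} P. Charpin, G. Gong, Hyperbent functions, Kloosterman sums, and Dickson polynomials, IEEE Trans. Inform. Theory 54 (2008) 4230--4238.

\bibitem{chz07} P. Charpin, T. Helleseth, V. Zinoviev, The divisibility modulo 24 of Kloosterman sums on $GF(2^m)$, $m$ odd, J. Combin. Theory Ser. A 114 (2007) 322--338.

\bibitem{chz09} P. Charpin, T. Helleseth, V. Zinoviev, Divisibility properties of classical binary Kloosterman sums, Discrete Math. 309 (2009) 3975--3984.

\bibitem{Dillon} J.F. Dillon, Elementary Hadamard difference sets, Ph.D. thesis, University of Maryland, 1974.

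\bibitem{Ga-Li2} K. Garaschuk, P. Lison\v ek, On binary Kloosterman sums divisible by 3, Des. Codes Cryptogr. 49 (2008) 347--357.

\bibitem{Ga-Li3} K. Garaschuk, P. Lison\v ek, On ternary Kloosterman sums modulo 12, Finite Fields Appl. 14 (2008) 1083--1090.

\bibitem{gkkp} F. G\"olo\u glu, L. K\"olsch, G. Kyureghyan, L. Perrin, On subspaces of Kloosterman zeros and permutations of the form $L_1(x^{-1})+L_2(x)$, arXiv:2003.14068.

\bibitem{He-Kh} T. Helleseth, A. Kholosha, Monomial and quadratic bent functions over the finite fields of odd characteristic, IEEE Trans. Inform. Theory 52 (2006) 2018--2032.

\bibitem{He-Zi} T. Helleseth, V. Zinoviev, On $Z_4$-linear Goethals codes and Kloosterman sums, Des. Codes Cryptogr. 17 (1999) 269--288.

\bibitem{Ka-Li} N. Katz, R. Livn\'e, Sommes de Kloosterman et courbes elliptiques universelles en caract\'eristiques 2 et 3, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989) 723--726.

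\bibitem{krv} K. Kononen, M. Rinta-aho, K. V\"a\"an\"anen, On integer values of Kloosterman sums, IEEE Trans. Inform. Theory 56 (2010) 4011--4013.

\bibitem{La-Wo} G. Lachaud, J. Wolfmann, The weights of the orthogonals of the extended quadratic binary Goppa codes, IEEE Trans. Inform. Theory 36 (1990) 686--692.

\bibitem{La-Li16} L. Lapierre, P. Lison\v ek, On vectorial bent functions with Dillon-type exponents, in: Proc. IEEE International Symposium on Information Theory, 2016, pp. 490--494.

\bibitem{La-Li21} L. Lapierre, P. Lison\v ek, Non-existence results for vectorial bent functions with Dillon exponent, arXiv:2110.15585.

\bibitem{Leander} N.G. Leander, Monomial bent functions, IEEE Trans. Inform. Theory 52 (2006) 738--743.

\bibitem{Lisonek} P. Lison\v ek, On the connection between Kloosterman sums and elliptic curves, in: Sequences and Their Applications -- SETA 2008, Lecture Notes in Comput. Sci. 5203, Springer, 2008, pp. 182--187.

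\bibitem{Ma-Sl} F.J. MacWilliams, N.J.A. Sloane, The Theory of Error-Correcting Codes, North-Holland, Amsterdam, 1977.

\bibitem{Moisio09} M. Moisio, The divisibility modulo 24 of Kloosterman sums on $GF(2^m)$, $m$ even, Finite Fields Appl. 15 (2009) 174--184.

\bibitem{mpb} A. Muratovi\'c-Ribi\'c, E. Pasalic, S. Bajri\'c, Vectorial bent functions from multiple terms trace functions, IEEE Trans. Inform. Theory 60 (2014) 1337--1347.

\bibitem{Rothaus} O.S. Rothaus, On ``bent'' functions, J. Combin. Theory Ser. A 20 (1976) 300--305.

\bibitem{Yo-Go} A.M. Youssef, G. Gong, Hyper-bent functions, in: Advances in Cryptology -- EUROCRYPT 2001, Lecture Notes in Comput. Sci. 2045, Springer, 2001, pp. 406--419.

\end{thebibliography}

\end{document}
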